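\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{conjecture}[lemma]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\sqrt{\eps}}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}

\begin{document}

\title{Resonance-induced diffusion\\ in volume-preserving maps with two actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study three-dimensional volume-preserving maps with two slow variables and one fast angle. They have an adiabatic invariant, and in 1988 Feingold, Kadanoff and Piro predicted that resonances destroy it for every size $\eps>0$ of the perturbation. We prove the topological form of this prediction when the frequency depends only on a slow variable which rotates monotonically. For an open and dense set of perturbations and all small $\eps$, the invariant follows any prescribed itinerary, at the optimal speed $\eps^{3/2}$.

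For an arbitrary Morse frequency and a generic smooth perturbation, we show that almost every adiabatic surface is crossed by an orbit which drifts by more than any power of $\eps$. We also obtain a drift of order one in the two-action ABC map. Global drift for arbitrary frequencies remains open.
\end{abstract}

\section{Introduction and main results}

\subsection{The problem of transport in three-dimensional maps}

A nearly integrable volume-preserving map in dimension three has either one or two slow variables, called actions. With one action, KAM theory provides invariant surfaces which confine all orbits \cite{CS,Xia}. This paper deals with two actions.

Let $\TT=\RR/\ZZ$ and let $I=(x,y)$ range over $\TT^2$ or $\TT\times[0,1]$. Given a frequency $\omega(I)$ and a function $H(I,\theta)$, $\theta\in\TT$, put $X_H=(\partial_yH,-\partial_xH)$ and
\begin{equation}\label{map}
F_\eps(I,\theta)=(I',\theta'),\qquad \theta'=\theta+\omega(I'),
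\end{equation}
where $I\mapsto I'$ is the time-$\eps$ map of $X_H$ with $\theta$ frozen. This map preserves volume. Averaging over $\theta$ gives the flow of
\[
h(I)=\int_\TT H(I,\theta)\,d\theta .
\]
Thus $h$ is an adiabatic invariant, and its level sets in phase space are called \emph{adiabatic surfaces}. Averaging fails where $\omega$ is rational. On the basis of formal arguments and numerical experiments, Feingold, Kadanoff and Piro \cite{FKP,PF} proposed the following picture; see also \cite{CFP}.

\begin{conjecture}[Resonance-induced diffusion]\label{conj}
Typically, the adiabatic surfaces which meet resonances do not survive as invariant surfaces, however small $\eps$ is, and a single trajectory can visit the whole region which they fill.
\end{conjecture}

\subsection{An example of relevance in fluid mechanics}

Volume-preserving maps describe the particles of a time-periodic incompressible flow. The standard model \cite{FKP,CFP} is the ABC map. In the two-action regime we write it, in $2\pi$-periodic variables, as
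\begin{equation}\label{abc}
\begin{aligned}
x'&=x+\eps(\sA\sin z+\sC\cos y),\\
y'&=y+\eps(\sB\sin x'+\sA\cos z),\\
z'&=z+\beta_1\cos x'+\beta_2\sin y'.
\end{aligned}
\end{equation}
Its adiabatic invariant is $h=\sB\cos x+\sC\sin y$.

\subsection{Main results}

We write $(I_n,\theta_n)$ for an orbit and $\|t\|$ for the distance from $t$ to $\ZZ$. Consider an annulus $\cA_J$ filled with closed level curves of $h$, one for each value in a compact interval $J$.

\begin{definition}
The family $F_\eps$ \emph{diffuses over $J$} if there are $C,\eps_0>0$ with the following property. For $0<\eps<\eps_0$ and any finite or infinite sequence $h_0,h_1,\dots$ in $J$, there are an orbit and times $0=n_0\le n_1\le\cdots$ such that
\begin{equation}\label{itin}
|h(I_{n_i})-h_i|\le C\se,\qquad
n_{i+1}-n_i\le C\big(|h_{i+1}-h_i|+\se\big)\,\eps^{-3/2}.
\end{equation}
\end{definition}

In the first result the actions lie in $\TT\times[0,1]$. Let $\mathcal O_J$ be the open set of those $H\in C^r$ for which
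\[
\partial_yH>0,\qquad \max_x h(x,0)<\min J,\qquad \max J<\min_x h(x,1).
\]
Then $x$ rotates monotonically, and each level in $J$ is a graph over $x$.

\begin{theorem}\label{thm1}
Let $9\le r\le\infty$ and let $\omega=\omega(x)$ be a smooth Morse map from $\TT$ to $\TT$, of any degree. Assume that each critical value $\omega_c$, if there are any, satisfies $\inf_{k\ge1}k^2\|k\omega_c\|>0$. Then the following hold for all $H$ in an open and dense subset of $\mathcal O_J$.
\begin{enumerate}
\item[(i)] The family $F_\eps$ diffuses over $J$.
\item[(ii)] For every $\nu>0$ and all small $\eps$, some orbit is $\nu$-dense in $\cA_J\times\TT$.
\item[(iii)] The speed is optimal: for small $\eps$, every orbit segment in $\cA_J\times\TT$ satisfies $|h(I_n)-h(I_0)|\le C(\se+n\eps^{3/2})$.
\end{enumerate}
\end{theorem}

The second result has no monotonicity assumption.

\begin{theorem}\label{thm2}
Let $\omega:\TT^2\to\RR$ be a smooth Morse function and $9\le r\le\infty$. For $H$ in a residual subset of $C^r(\TT^3)$, almost every $I_*\in\TT^2$ has the following property. Let $\frac{3}{2r-4}<\varkappa<\frac12$. For all small $\eps$, there is an orbit segment of length $O(\eps^{\varkappa-3/2})$ which stays $O(\eps^\varkappa)$-close to the adiabatic surface through $I_*$, and has one end in $\{h<h(I_*)-\eps^\varkappa\}$ and the other in $\{h>h(I_*)+\eps^\varkappa\}$.
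\end{theorem}

If $r=\infty$, then $\varkappa>0$ is arbitrarily small. The third result concerns the map \eqref{abc}.

\begin{theorem}\label{thm3}
Let $\sA\ne0$, $0<\sB<\sC$, $|\beta_1|+|\beta_2|<2\pi$ and $\beta_1\sC\ne\beta_2\sB$. In the annulus $\{\cos y>0,\ |h|<\sC-\sB\}$, let $J_*$ be the open interval of levels which cross the resonance $\beta_1\cos x+\beta_2\sin y=0$ transversally. There is a set $Z\subset J_*$, without accumulation points in $J_*$, such that the ABC map diffuses over every compact interval contained in $J_*\setminus Z$.
\end{theorem}

\subsection{Refinements and comments}

\subsubsection{Earlier work}

The study of passage through resonances in two-frequency systems goes back to Arnol'd \cite{A65}. Neishtadt found the asymptotics of one passage; see \cite{N,NV}. An orbit is either \emph{scattered}, and its slow variables jump by $O(\se)$, or it is \emph{captured} and carried along the resonance. The pendulum equation and the formula for the jump in Section~\ref{sec:jump} come from that theory. Capture can produce large displacements, but it does not occur in the setting of Theorem~\ref{thm1}, and none of our orbits uses it.

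For volume-preserving systems, the break-up of invariant surfaces at resonances was studied by Mezi\'c \cite{M}. The diffusion was described in \cite{VNM} by treating successive jumps as a random walk. Dolgopyat \cite{D} obtained rigorous limit theorems for repeated passages through resonance, and Blumenthal, De Simoi and Zhang \cite{BDZ} proved a diffusion limit for a slow-fast standard map modelled on this problem.

To our knowledge, there was no proof of global drift for generic two-action maps. Such a proof has to control about $\eps^{-1/2}$ consecutive jumps while every adiabatic surface is cut by a dense set of resonances.

\subsubsection{What is not proved}

We do not prove Conjecture~\ref{conj} in full. In the setting of Theorem~\ref{thm2}, the level curves which are tangent to a resonance are dense. We cannot carry orbits across these levels, unless the order of the resonance exceeds a power of $1/\eps$. This is why the drift there is $\eps^\varkappa$ and not of order one. In Theorem~\ref{thm3} we do not cross the levels in $Z$. Finally, our results concern the existence of orbits, not the statistics of typical ones.

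\subsection{Sketch of the proof}

The jump at a resonance depends on the phase with which the orbit arrives. A jump of size $\se$ changes the phase at the next resonance by about $1/\se$. Therefore an arc of orbits which carries all phases at one resonance contains a subarc which carries all phases at the next one. We choose the jumps one after another by passing to subarcs. This is a form of the method of windows \cite{E,ZG}.

There are two difficulties. The first is that infinitely many resonances act. We steer at finitely many of them and bound the total effect of the others. This bound gives no control of derivatives, so hyperbolic theory is not available. The second is that there are two slow variables and only one phase. A central direction is left over, and errors could grow along it. We compute its multiplier and use one resonance per turn to make the multiplier vanish.

Section~\ref{sec:avg} introduces the objects attached to the averaged problem. Section~\ref{sec:pert} computes the map from one resonance to the next. Section~\ref{sec:diff} proves a criterion for diffusion, Theorem~\ref{crit}. Its hypotheses are verified in Section~\ref{sec:gen} for generic perturbations and in Appendix~\ref{app} for the ABC map.

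\section{The averaged problem}\label{sec:avg}

\subsection{Perturbations of finite type}

We write $e(t)=e^{2\pi it}$, $H=\sum_kH_k(I)e(k\theta)$ and $\widetilde H=H-h$. We also put
\[
L=d\omega(X_h)=-dh(X_\omega),\qquad \Theta=dL(X_\omega).
\]
Let $H^0$ be smooth, and let $\cA$ be a compact annulus filled with regular closed level curves of its average.

\begin{definition}
The function $H^0$ is of \emph{finite type} on $\cA$ if it is a trigonometric polynomial in $\theta$ and there are disjoint arcs $R_1,\dots,R_N\subset\cA$, each meeting every level curve once, such that:
\begin{itemize}
\item on $R_j$, one has $L\ne0$ and $\omega=\rho_j$, a rational number with denominator $q_j$;
\item for every $k\neq0$, the set $\cA\cap\operatorname{supp}H^0_k\cap\{k\omega\in\ZZ\}$ is contained in $\bigcup_jR_j$.
\end{itemize}
\end{definition}

We work in the universal cover of $\cA$, where $\omega$ is real valued, and we lift $\theta$ to $\RR$. The lifted arcs $R_j$, $j\in\ZZ$, are numbered in the order in which the flow of $X_h$ meets them. Define functions $\sigma_j$ and $P_j$ by
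\[
\sigma_j=P_j=0\ \text{ on }R_j,\qquad d\sigma_j(X_h)=-1,\qquad dP_j(X_h)=\omega-\rho_j .
\]
Thus $\sigma_j$ is the time needed to reach $R_j$, and $P_j=O(\sigma_j^2)$. Let
\[
T_j(h)=\sigma_{j+1}-\sigma_j,\qquad S_j(h)=P_j|_{R_{j+1}} .
\]

\subsection{The jump at a resonance}\label{sec:jump}

Let $p$ be the point of $R_j$ on the level $h$, and let $L_j(h)=L(p)$. The resonant part of the vector field is
\[
a_j(h,\psi)=\frac1{q_j}\sum_{i=1}^{q_j}X_{\widetilde H^0}(p,\psi+i/q_j).
\]
Let $V_j(h,\psi)$ be the primitive in $\psi$ of $-d\omega(a_j)$ with zero mean. The passage through $R_j$ will be described by the system
\begin{equation}\label{limit}
\xi'=X_h(p)+a_j(h,\psi),\qquad \psi'=d\omega(\xi),
\end{equation}
where $\xi\in\RR^2$ and differentials are taken at $p$. It implies the pendulum equation $\psi''=L_j-\partial_\psi V_j$, whose first integral we write as
\begin{equation}\label{phase}
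\varphi=\psi-\frac1{L_j}\Big(\frac{\psi'^2}2+V_j\Big).
\end{equation}
Thus $\psi'^2/2=G(\psi)$, where $G(\psi)=L_j(\psi-\varphi)-V_j(h,\psi)$.

The set $\{G>0\}$ has one unbounded component $U$, which is a half-line. We call $(h,\varphi)$ \emph{regular} if the endpoint $\psi_0$ of $U$ is a simple zero of $G$. This condition is open and $1/q_j$-periodic in $\varphi$. For each $h$ it excludes finitely many $\varphi$ modulo $1$.

For a regular pair, let $\psi(s)$ be the solution with $\psi(0)=\psi_0$ and $\psi'(0)=0$. For a smooth $1/q_j$-periodic function $f$ with zero mean, put
\[
\cJ f(h,\varphi)=\int_{-\infty}^{\infty}f(\psi(s))\,ds=\sqrt2\int_U f\,G^{-1/2}\,d\psi .
\]
The \emph{jump} is $\Delta_j=\cJ a_j$. Its components are $\Delta_j^h=dh(\Delta_j)$ and $\Delta_j^\tau=d\sigma_j(\Delta_j)$.

\begin{lemma}\label{jump}
\begin{enumerate}
\item[(a)] Uniformly on compact sets of regular pairs, the integrals of $f(\psi(s))$ over intervals are bounded, the integral over $|s|>\Lambda$ is $O(1/\Lambda)$, and $\psi'(s)=L_js+O(1)$.
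\item[(b)] The functions $\cJ f$ and $\partial_\varphi\cJ f$ are continuous in $(h,\varphi)$ and in $f\in C^1$.
\item[(c)] For each regular pair there is a trigonometric polynomial $f$ with $\partial_\varphi\cJ f\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $U$ at a point beyond which $G\ge1$. The bounded part is traversed in bounded time by a solution which depends smoothly on $(h,\varphi)$. On the unbounded part, integrate by parts using a periodic primitive of $f$. The new integrand is $O(G^{-3/2})$, so its integral converges absolutely, together with its $\varphi$-derivative. The contribution of the half-line beyond a point $\psi$ is $O(G(\psi)^{-1/2})$. This proves (b) and the boundedness in (a). Applying the boundedness to $f=\partial_\psi V_j$ gives $\psi'=L_js+O(1)$. Hence $G^{-1/2}=O(1/|s|)$ for large $|s|$, which completes (a).

If $f$ vanishes near $\psi_0+q_j^{-1}\ZZ$, then $\partial_\varphi\cJ f=2^{-1/2}L_j\int_UfG^{-3/2}d\psi$. The periodization of $\mathbf 1_UG^{-3/2}$ is unbounded near $\psi_0$, so it is not constant. Hence this integral is nonzero for some smooth $f$ with zero mean. By (b), we can replace $f$ by a trigonometric polynomial.
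\end{proof}

We say that $R_j$ is \emph{non-capturing} at the level $h$ if $L_j+d\omega(a_j)$ has no zero. In that case every $\varphi$ is regular.

\begin{lemma}\label{weak}
Let $R_j$ be non-capturing.
\begin{enumerate}
\item[(a)] The jump $\Delta_j$ is real analytic in $\varphi$ and has zero mean. For a covector $\ell$, the function $\ell(\Delta_j)$ is constant only if $\ell(a_j)\equiv0$.
\item[(b)] If $a_j=\lambda(X_h\cos2\pi q_j\psi+X_\omega\sin2\pi q_j\psi)$ and $\lambda\ne0$ is small, then $\Delta_j=O(\lambda)$ and the vector $\partial_\varphi\Delta_j$ never vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
The change of variable $w=\psi-V_j/L_j$ is an analytic circle diffeomorphism, and $G=L_j(w-\varphi)$. The function $c(w)=a_j\,d\psi/dw$ is analytic and has zero mean. With $\pm$ the sign of $L_j$,
\[
\Delta_j(\varphi)=\sqrt{2/|L_j|}\int_0^\infty c(\varphi\pm w)\,w^{-1/2}\,dw .
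\]
This operator multiplies the $n$-th Fourier coefficient by $|nL_j|^{-1/2}e^{i\pi\operatorname{sign}(nL_j)/4}$, which gives (a). In (b), the vectors $X_h$ and $X_\omega$ are independent because $L_j\neq0$. Hence $\Delta_j/\lambda$ converges in $C^1$, as $\lambda\to0$, to a regular parameterization of a nondegenerate ellipse.
\end{proof}

\subsection{Controls}

We consider two situations: \emph{case I}, where $\rho_{j+1}\ne\rho_j$ for all $j$, and \emph{case II}, where all the $\rho_j$ are equal. In case I define
\[
\kappa_{j+1}^-=\frac{S_j'}{\rho_{j+1}-\rho_j},\qquad
\kappa_j^+=\kappa_{j+1}^--T_j',\qquad
\Delta_j^\pm=\Delta_j^\tau-\kappa_j^\pm\Delta_j^h .
\]

\begin{definition}\label{control}
A \emph{control} at the level $h$ is a list of phases $\varphi_1,\dots,\varphi_N$ such that $(h,\varphi_j)$ is regular for $R_j$ and the following holds.
\begin{itemize}
\item In case I, $\partial_\varphi\Delta_j^+(\varphi_j)\ne0$ for all $j$, and the numbers
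$\mu_j=\partial_\varphi\Delta_j^-(\varphi_j)/\partial_\varphi\Delta_j^+(\varphi_j)$
satisfy $|\mu_1\cdots\mu_N|<1$.
\item In case II, $S_j'\neq0$ and $\partial_\varphi\Delta_j^h(\varphi_j)\ne0$ for all $j$.
\end{itemize}
Its \emph{gain} is $\sum_{j=1}^N\Delta_j^h(\varphi_j)$.
\end{definition}

A control at one level is also a control at all nearby levels. The product of the $\mu_j$ is the multiplier of the central direction. The next lemma will allow us to make it vanish.

\begin{lemma}\label{twist}
Assume case I and fix a level curve.
\begin{enumerate}
\item[(a)] If $L\Theta\ne0$ strictly between $R_j$ and $R_{j+1}$, then $\kappa_j^+\ne0$.
\item[(b)] If $L\Theta\ne0$ between $R_{j-1}$ and $R_{j+1}$, and $R_j$ is as in Lemma~\ref{weak}(b), then there is $\varphi_j$ with $\partial_\varphi\Delta_j^+(\varphi_j)\ne0$ and $\mu_j=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use $(\omega,h)$ as coordinates. The time element of the averaged flow is $d\omega/L$, and $\partial_h(1/L)=\Theta/L^3$. Therefore
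\[
\kappa_j^-=\int_{\rho_{j-1}}^{\rho_j}\frac{\omega-\rho_{j-1}}{\rho_j-\rho_{j-1}}\,\frac{\Theta}{L^3}\,d\omega,\qquad
\kappa_j^+=-\int_{\rho_j}^{\rho_{j+1}}\frac{\rho_{j+1}-\omega}{\rho_{j+1}-\rho_j}\,\frac{\Theta}{L^3}\,d\omega .
\]
This gives (a). In (b) the two numbers have opposite signs, so the covectors $d\sigma_j-\kappa_j^\pm dh$ are independent. Let $\varphi_j$ be a critical point of the periodic function $\Delta_j^-$. Since $\partial_\varphi\Delta_j\ne0$, it is not a critical point of $\Delta_j^+$.
\end{proof}

\section{The perturbed problem}\label{sec:pert}

Fix $H^0$ of finite type on $\cA$, a compact interval $J$ of interior levels, a finite $r\ge9$ and $0<\gamma<1/2$. Let $\|H-H^0\|_{C^r}\le\delta$. In this section and the next, we only use that $F_\eps$ is continuous and that
\begin{equation}\label{form}
I'=I+\eps X_H(I,\theta)+O(\eps^2),\qquad \theta'=\theta+\omega(I)+O(\eps),
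\end{equation}
with uniform constants.

From now on $h,L,\sigma_j,P_j,T_j,S_j$ are computed from $H$. For small $\delta$ they are well defined and $C^2$-close to those of $H^0$. The quantities $L_j,V_j,\Delta_j,\kappa_j^\pm$ are always computed from $H^0$. We extend orbits to real times by linear interpolation.

We call a level \emph{good} if, at all its points,
\begin{equation}\label{good}
\|k\omega\|+|L|\ge\gamma k^{-2}\qquad\text{for }1\le k\le Q:=\eps^{-1/(2r-4)} .
\end{equation}
This condition is only used to estimate the effect of $H-H^0$. When $H=H^0$, we regard every level as good.

\subsection{The motion between two resonances}

The averaged motion conserves
\[
Y=\big(h(I),\ \sigma_j(I)+\eps t,\ P_j(I)-\eps(\theta-\rho_jt)\big).
\]

\begin{lemma}\label{flight}
Let $0<\eta<1/2$. If $\Lambda$ is large and $\delta,\eps$ are small, the following holds. Suppose that $I(t_0)$ lies on a good level in $J$, that $t_1>t_0$, and that
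\[
\sigma_j(I(t_0))\le-\tfrac12\Lambda\se,\qquad \sigma_{j+1}(I(t_0))-\eps(t_1-t_0)\ge\tfrac12\Lambda\se .
\]
Then $|Y(t)-Y(t_0)|\le\eta\se$ for $t_0\le t\le t_1$.
\end{lemma}

\begin{proof}
Let $\bar I(t)$ be the solution of $\dot{\bar I}=\eps X_h$ with $\bar I(t_0)=I(t_0)$. By continuity, it is enough to prove the estimate on an initial interval where $|Y(t)-Y(t_0)|\le\se$. On such an interval $|I-\bar I|\le C\se$.

Let $f=(h,\sigma_j,P_j)$. By \eqref{form},
\[
Y(m+1)-Y(m)=\eps\,df(X_{\widetilde H})(I_m,\theta_m)+O(\eps^2).
\]
There are $O(1/\eps)$ steps, so the remainders and the interpolation contribute $O(\eps)$. It remains to estimate the sums
\[
\Sigma_k=\sum_m g(I_m)e(k\theta_m),
\]
where $g$ is the $k$-th Fourier coefficient, $k\ne0$, of $df(X_{H^0})$ or of $df(X_{H-H^0})$.

Put $B=g/(e(k\omega)-1)$. Then
\[
g(I_m)e(k\theta_m)=B(I_m)\big(e(k\theta_{m+1})-e(k\theta_m)\big)+O\big(|k|\eps|B(I_m)|\big).
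\]
Suppose that on a block of consecutive times we have $|B(I_m)|\le K/d_m$ and $|B(I_{m+1})-B(I_m)|\le K|k|\eps/d_m^2$, where $0<d_m\le C$. Summation by parts bounds the sum over this block by
\begin{equation}\label{abel}
CK\Big(\max_m d_m^{-1}+|k|\eps\sum_m d_m^{-2}\Big).
\end{equation}

\emph{Harmonics of $H^0$.} There are finitely many. By the definition of finite type, $\|k\omega(I)\|\ge c\operatorname{dist}(I,\bigcup R_i)$ on the support of $g$. We set $B=0$ off this support. For large $\Lambda$, we can apply \eqref{abel} with
$d_m=\min(|\sigma_j(\bar I(m))|,|\sigma_{j+1}(\bar I(m))|)$.
We obtain $\eps|\Sigma_k|\le C\se/\Lambda$.

\emph{Harmonics of $H-H^0$ with $|k|>Q$.} Here $|g|\le C\delta|k|^{1-r}$. The trivial bound gives
\[
\sum_{|k|>Q}\eps|\Sigma_k|\le C\delta Q^{2-r}=C\delta\se .
\]

\emph{Harmonics of $H-H^0$ with $|k|\le Q$.} Here $\|g\|_{C^1}\le C\delta|k|^{2-r}$. Put $\alpha=\gamma k^{-2}$, $w(t)=k\omega(\bar I(t))$ and $d_m=\|w(m)\|$.

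We always have $|\dot w|\le C|k|\eps$. By \eqref{good}, $|\dot w|\ge|k|\alpha\eps/2$ wherever $\|w\|<\alpha/2$. It takes time at least $\alpha/(C|k|\eps)$ for $\|w\|$ to pass from $\alpha/4$ to $\alpha/2$. Hence, for $\beta\le\alpha/4$, the set $\{\|w\|\le\beta\}$ consists of at most $C|k|/\alpha$ intervals, each of length at most $4\beta/(|k|\alpha\eps)$. It follows that
\begin{equation}\label{count}
\#\{m:d_m\le\beta\}\le \frac{C\beta}{\alpha^2\eps}\qquad\text{for all }\beta\ge|k|\eps ,
\end{equation}
the case $\beta>\alpha/4$ being trivial.

Take $\beta=C_1|k|\se$, with $C_1$ so large that $d_m>\beta$ implies $\|k\omega\|\ge d_m/2$ on the segment from $I_m$ to $I_{m+1}$. If $\beta>\alpha/4$, the total number of terms is at most $C|k|/(\alpha\se)$, and we bound each of them by $\|g\|_{C^0}$.

If $\beta\le\alpha/4$, we use this trivial bound only for the terms with $d_m\le\beta$. There are at most $C|k|/(\alpha^2\se)$ of them. The other terms form at most $C|k|/\alpha$ blocks, and a dyadic summation of \eqref{count} shows that $\sum d_m^{-2}\le C/(\alpha^2\eps\beta)$ over all these blocks. We apply \eqref{abel} to each block. In both cases
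\[
\eps|\Sigma_k|\le C\se\,|k|\alpha^{-2}\|g\|_{C^1}\le C\se\,\delta\gamma^{-2}|k|^{7-r}.
\]
This is summable over $k$, since $r\ge9$.

Altogether $|Y(t)-Y(t_0)|\le C\se\,(\Lambda^{-1}+\delta\gamma^{-2}+\se)$, which proves the lemma.
\end{proof}

\subsection{The map from one resonance to the next}

We say that an orbit \emph{enters $R_j$} at time $t$ if $|\sigma_j(I(t))/\se-\Lambda|\le1$. Its \emph{data} are then
\[
h=h(I),\qquad \tau=t+\frac{\sigma_j(I)}\eps,\qquad
\varphi=\psi-\frac1{L_j(h)}\Big(\frac{(\omega(I)-\rho_j)^2}{2\eps}+V_j(h,\psi)\Big),
\]
where $\psi=\theta-\rho_jt$ and everything is evaluated at time $t$. The data are real numbers which depend continuously on the initial condition and on $t$.

\begin{proposition}\label{resmap}
For each $j$ modulo $N$, fix a compact set $K_j\subset J\times\TT$ of regular pairs. There is $C_*>0$ such that, for every $\eta>0$, the following holds for a suitable $\Lambda$ and all small $\delta,\eps$.

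Suppose that an orbit enters $R_j$ at time $t$ with $(h,\varphi)\in K_j$, and that the levels within $C_*\se$ of $h$ are good and lie in $J$. Then it enters $R_{j+1}$ at a time $t^+\in(t,t+C_*/\eps)$, which depends continuously on the initial condition and on $t$. In between, it stays within $C_*\se$ of the level $h$. The new data are
\begin{equation}\label{rm}
\begin{aligned}
h^+&=h+\se\,\big(\Delta_j^h(h,\varphi)+r_1\big),\\
\tau^+&=\tau+T_j(h^+)/\eps+\big(\Delta_j^\tau(h,\varphi)+r_2\big)/\se,\\
\varphi^+&=\varphi+S_j(h^+)/\eps-(\rho_{j+1}-\rho_j)\tau^++r_3/\se,
\end{aligned}
\end{equation}
where $|r_1|,|r_2|,|r_3|\le\eta$.
\end{proposition}

\begin{proof}
We write $o(1)$ for quantities which tend to zero uniformly as $\delta,\eps\to0$ with $\Lambda$ fixed. Let $p$ be the point of $R_j$ on the level $h$. Use the variables $\xi=(I-p)/\se$ and $\psi$, and measure time from $\tau$ in units of $1/\se$. Call the new time $s$. The orbit enters at a time $s_0$ with $|s_0+\Lambda|\le1$, and then $\xi=s_0X_h(p)+o(1)$.

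As long as $\xi$ is bounded, \eqref{form} gives
\[
\xi_{m+1}-\xi_m=\se\,\big(X_{H^0}(p,\psi_m+\rho_jm)+o(1)\big),\qquad
\psi_{m+1}-\psi_m=\se\,\big(d\omega(\xi_m)+o(1)\big).
\]
Grouping $q_j$ consecutive steps, we obtain an Euler scheme for \eqref{limit}. By Gronwall's inequality, on $[s_0,\Lambda]$ the orbit is $o(1)$-close to a solution of \eqref{limit}. The integral \eqref{phase} of this solution is $\varphi+o(1)$, and $\psi'(s_0)=L_js_0+o(1)$.

For large $\Lambda$, this velocity forces the solution to lie over the unbounded component $U$. By Lemma~\ref{jump}(a), its turning time is $O(1)$. The same lemma shows that $\xi-sX_h(p)$ is bounded on $[s_0,\Lambda]$, independently of $\Lambda$, and that
\[
\xi=\Lambda X_h(p)+\Delta_j(h,\varphi)+O(1/\Lambda)+o(1)\qquad\text{at }s=\Lambda .
\]
So, between the times $t$ and $t'=\tau+\Lambda/\se$, the vector $Y$ changes by
\[
\se\,\big((\Delta_j^h,\Delta_j^\tau,0)+O(1/\Lambda)+o(1)\big).
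\]
Moreover $\sigma_j(I(t'))=-(\Lambda+O(1))\se$.

Define $t^+=t'+\sigma_{j+1}(I(t'))/\eps-\Lambda/\se$. By Lemma~\ref{flight}, the change of $Y$ on $[t',t^+]$ is an arbitrarily small multiple of $\se$. Since $\sigma_{j+1}=\sigma_j+T_j(h)$, the orbit enters $R_{j+1}$ at time $t^+$.

It remains to express $Y$ in terms of the data. Near $R_{j+1}$ we have
$P_j=S_j(h)-(\rho_{j+1}-\rho_j)\sigma_{j+1}+O(\sigma_{j+1}^2)$.
Hence, up to errors $o(\se)$,
\begin{align*}
Y(t)&=(h,\ \eps\tau,\ -\eps\varphi),\\
Y(t^+)&=\big(h^+,\ \eps\tau^+-T_j(h^+),\ S_j(h^+)-\eps\varphi^+-(\rho_{j+1}-\rho_j)\eps\tau^+\big).
\end{align*}
Subtracting, we obtain \eqref{rm}.
\end{proof}

\section{Existence of diffusing orbits}\label{sec:diff}

We keep the setting of Section~\ref{sec:pert}.

\begin{theorem}\label{crit}
Let $\mathcal S\subset\{+,-\}$. Assume that, at every level in $J$ and for every sign in $\mathcal S$, the function $H^0$ has a control whose gain has that sign. Then there are $C,\delta,\eps_0>0$ such that the following holds for $\|H-H^0\|_{C^r}\le\delta$ and $0<\eps<\eps_0$.

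Let $J'\subset J$ be an interval of good levels. Let $h_0,h_1,\dots\in J'$ be at distance at least $C\se$ from $\partial J'$, and suppose that every nonzero difference $h_{i+1}-h_i$ has its sign in $\mathcal S$. Then some orbit satisfies \eqref{itin}. Between the times $n_i$ and $n_{i+1}$, the value of $h$ stays within $C\se$ of the segment joining $h_i$ and $h_{i+1}$.
\end{theorem}

\begin{proof}
By compactness we can use finitely many controls, each on a compact interval of levels, in such a way that for each sign in $\mathcal S$ the interiors of these intervals cover $J$. We choose small constants $\varrho$, $d$ and $\eta$, in this order. We apply Proposition~\ref{resmap} to the windows $|\varphi-\varphi_j|\le\varrho$ around the phases of these controls. The constants in $O(\cdot)$ do not depend on $\varrho,d,\eta$.

\emph{Step 1: arcs of orbits.} An \emph{arc at $R_j$} is a continuous family, indexed by a compact interval, of initial conditions and of times at which their orbits enter $R_j$. It is \emph{full} if the range of $\varphi$ is an interval of length $2$. Put $u=h/\se$ and $v=\se\,\tau$, and write $[\,\cdot\,]$ for the difference between the values at two points of an arc. The arc is \emph{$d$-thin} if $|[u]|\le d$ for all pairs of points and if, in case I, also
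\begin{equation}\label{thin}
\big|[v]-\kappa_j^-[u]\big|\le C_0\eta .
\end{equation}
The constant $C_0$ is fixed in Step 2. Coefficients depending on $h$ may be evaluated at any level of the arc, since the resulting differences tend to zero with $\eps$.

To start, fix a point $I$ on the level $h_0$ with $\sigma_1(I)=\Lambda\se$, take $t=0$, and let $\theta$ vary. Then $h$ and $\tau$ are constant. A subarc is full and $d$-thin.

\emph{Step 2: one resonance.} Take a full $d_j$-thin arc at $R_j$, where $d_j$ is small compared with $\varrho$. Pass to a subarc on which the range of $\varphi$ is an integer translate of $[\varphi_j-\varrho,\varphi_j+\varrho]$, with the extreme values taken at its ends. For small $\delta$ and $\eps$, formulas \eqref{rm} give
\begin{equation}\label{diff}
\begin{aligned}
{}[u^+]&=[u]+[\Delta_j^h]+O(\eta),\\
[v^+]&=[v]+[\Delta_j^\tau]+T_j'[u^+]+O(\eta),\\
\se\,[\varphi^+]&=S_j'[u^+]-(\rho_{j+1}-\rho_j)[v^+]+O(\eta).
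\end{aligned}
\end{equation}

Consider case I. Combining \eqref{diff} with \eqref{thin}, we find
\begin{equation}\label{cover}
\frac{\se\,[\varphi^+]}{\rho_j-\rho_{j+1}}=(\kappa_j^--\kappa_j^+)[u]+[\Delta_j^+]+O(\eta).
\end{equation}
For the two ends of the subarc, $|[\Delta_j^+]|\ge c\varrho$, and this term dominates the right-hand side. So $\varphi^+$ varies by at least $c'\varrho/\se>2$, and a smaller subarc is a full arc at $R_{j+1}$.

On this new arc $\se\,[\varphi^+]=O(\se)$. The third line of \eqref{diff} then gives \eqref{thin} at $R_{j+1}$. That line does not involve the previous constant in \eqref{thin}, so it determines $C_0$ once and for all. Next, \eqref{cover} becomes
\[
[\Delta_j^+]=-(\kappa_j^--\kappa_j^+)[u]+O(\eta).
\]
We apply the mean value theorem to $\Delta_j^+$ and $\Delta_j^h$, eliminate $[\varphi]$, and substitute in the first line of \eqref{diff}. Since $\Delta_j^-=\Delta_j^+-(\kappa_j^--\kappa_j^+)\Delta_j^h$, we obtain
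\[
|[u^+]|\le d_{j+1}:=\big(|\mu_j|+\zeta(\varrho)\big)d_j+C\eta ,
\]
where $\zeta(\varrho)\to0$ as $\varrho\to0$. Thus the new arc is $d_{j+1}$-thin.

In case II, \eqref{diff} gives
\[
\se\,[\varphi^+]=S_j'[u^+]+O(\eta)=S_j'\big([u]+[\Delta_j^h]\big)+O(\eta).
\]
As before, a subarc is full at $R_{j+1}$. On it $[u^+]=O(\eta)$, so we may take $d_{j+1}=C\eta$.

\emph{Step 3: one turn.} Choose $\varrho$ so small that, for each of our controls, the gain keeps its sign and stays away from zero when the phases vary in their windows. In case I we also require that $\prod_j(|\mu_j|+\zeta(\varrho))\le\lambda_0<1$. Then choose $d$ small compared with $\varrho$, and $\eta$ small compared with $d$.

Start with $d_1=d$ and apply Step 2 to $N$ consecutive resonances. All the $d_j$ are $O(d)$, and $d_{N+1}\le d$. So a full $d$-thin arc at $R_1$ contains a subarc which becomes a full $d$-thin arc at $R_{N+1}$. The turn takes $O(1/\eps)$ iterations. Along each of its orbits, $h$ changes by an amount between $c\se$ and $C\se$, with the sign of the gain.

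\emph{Step 4: shadowing.} We repeat Step 3, using at each turn a control which is valid at the current level. Let $C_1\se$ bound the change of level in one turn plus the oscillation of $h$ on an arc. Suppose that the arc lies within $C_1\se$ of $h_i$. If it does not lie within $C_1\se$ of $h_{i+1}$, we make turns with the sign of $h_{i+1}-h_i$ until it does. This takes $O(1+|h_{i+1}-h_i|/\se)$ turns, and all the levels used lie in $J'$.

We obtain a nested sequence of compact parameter intervals. Any point of their intersection gives the required orbit.
\end{proof}

\section{Generic perturbations}\label{sec:gen}

We approximate a given $H$ by a smooth function $H^0$ which satisfies the hypotheses of Theorem~\ref{crit}. That theorem then applies to a $C^r$-neighbourhood of $H^0$. If $H$ is smooth, the approximation holds in $C^\infty$. Hence the case $r=\infty$ follows from the same construction, applied with each finite $r$.

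We shall add terms of the form $\chi_j(I)g_j(I,\theta)$, where $g_j$ is a $1/q_j$-periodic trigonometric polynomial in $\theta$ with zero mean. The cutoff $\chi_j$ equals $1$ near $R_j$. We take its support so thin that it meets no other arc, and that the harmonics of $g_j$ are resonant in it only on $R_j$. Such a term preserves finite type and changes neither $h$ nor the other $a_i$. It adds $X_{g_j}$ to $a_j$.

\subsection{Proof of Theorem~\ref{thm1}}

\emph{The averaged flow.} We enlarge $J$ slightly. Fix two distinct noncritical points $x^1,x^2$ of $\omega$. Approximate $H$ by a function which is polynomial in $y$ and a trigonometric polynomial in $(x,\theta)$, of degree $K$ in $\theta$, such that $\partial_y^2h(x^i,\cdot)\not\equiv0$ for $i=1,2$.

On each line $x=x^i$, the function $\Theta=-\omega'^2\partial_y^2h$ vanishes at finitely many levels. Adding a small function of $x$, we make these two finite sets of levels disjoint. By compactness, there are disjoint intervals $W_i$ around $x^i$ such that, on each level in $J$, we have $L\Theta\neq0$ over $W_1$ or over $W_2$.

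\emph{The arcs.} There are finitely many lines $x=\text{const}$ on which $k\omega\in\ZZ$ for some $1\le k\le K$. They are noncritical, since the critical values are irrational. To these we add noncritical lines whose frequencies are rational, with distinct denominators larger than $K$. We do so in such a way that consecutive lines have different frequencies and each $W_i$ contains three consecutive new lines. We call the middle one of each triple \emph{special}.

Taking all these lines as the arcs $R_j$, we have a function of finite type, and we are in case I. Since $\partial_yH>0$, all the lines are non-capturing. This remains true after small perturbations.

\emph{The jumps.} On each line which is not special, we add a term with
$g_j=\operatorname{Re}\big((\alpha h+\beta\omega)e(q_j\theta)\big)$, where $(\alpha,\beta)\in\mathbb C^2$.
It adds $(\alpha X_h+\beta X_\omega)/2$ to the $q_j$-th Fourier coefficient of $a_j$. Let $\ell$ be $dh$ or $d\sigma_j-\kappa_j^+dh$. At a given level, $\ell$ annihilates this coefficient only for $(\alpha,\beta)$ in a complex affine line. This line depends smoothly on the level, so the union of these lines has measure zero in $\mathbb C^2$. We choose a small $(\alpha,\beta)$ outside it.

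By Lemma~\ref{weak}(a), the functions $\Delta_j^h$ and $\Delta_j^+$ are now analytic, nonconstant and of zero mean, at every level. Hence there is $c>0$ such that, at each level and for each sign, some $\varphi_j$ satisfies $\pm\Delta_j^h(\varphi_j)>c$ and $\partial_\varphi\Delta_j^+(\varphi_j)\neq0$.

On the two special lines we add a term with
\begin{equation}\label{gadget}
g_j=\lambda\,(h\cos2\pi q_j\theta+\omega\sin2\pi q_j\theta),
\end{equation}
where $\lambda>0$ is so small that Lemma~\ref{weak}(b) applies and $|\Delta_j^h|<c/4$. At each level, Lemma~\ref{twist}(b) gives a phase with $\mu_j=0$ on one special line. On the other we take any phase with $\partial_\varphi\Delta_j^+\ne0$. The resulting function $H^0$ has controls with gains of both signs at every level.

\emph{All levels are good.} For $H$ near $H^0$ we have $|L|\ge c|\omega'|$. If $|\omega'(x)|\le\gamma_1k^{-2}$ with $\gamma_1$ small, then $\omega(x)$ is within $C\gamma_1^2k^{-4}$ of a critical value, because $\omega$ is Morse. The Diophantine assumption then gives $\|k\omega(x)\|\ge ck^{-2}$. So \eqref{good} holds for all $k$, with a uniform $\gamma$. Theorem~\ref{crit} now gives (i).

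For (ii), take the orbit constructed above which crosses $J$. Each of its turns follows a level curve within $O(\se)$, and consecutive levels differ by $O(\se)$. So its actions are $O(\se)$-dense in $\cA_J$. Fix a finite $\nu/4$-dense set of points of $\cA_J$ at which $\omega$ is irrational. After the orbit passes near one of them, a number of iterates independent of $\eps$ is $\nu/4$-dense in $\theta$, while $I$ moves by $O(\eps)$. This proves (ii).

For (iii), note that each iteration increases $x$ by an amount between $c\eps$ and $C\eps$. An orbit therefore crosses the strip $|\sigma_j|\le2\Lambda\se$ in $O(1/\se)$ iterations, during which $h$ changes by $O(\se)$. By Lemma~\ref{flight}, $h$ changes by at most $\se$ before the orbit reaches the next strip. In $n$ iterations it meets $O(1+n\eps)$ strips. \qed

\subsection{Proof of Theorem~\ref{thm2}}

Fix $\nu>0$. We construct an open and dense set of functions $H$ for which the conclusion holds on a set of points $I_*$ of area greater than $1-\nu$. Intersecting these sets over $\nu=1/n$ proves the theorem.

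\emph{The averaged flow.} Approximate $H$ by a smooth trigonometric polynomial in $\theta$, of degree $K$. Away from the critical points of $\omega$, both $L=-X_\omega h$ and $\Theta=-X_\omega^2h$ depend submersively on the $2$-jet of $h$. By the transversality theorem, we may assume that $h$ is Morse and that $0$ is a regular value of $L$ and of $\Theta$ away from these points.

By Sard's theorem, almost every point lies on a regular closed level curve $\Gamma$ which avoids the critical points of $\omega$ and is transverse to $\{L=0\}$ and $\{\Theta=0\}$. The zeros of $L$ on $\Gamma$ continue to nearby levels. The values $\omega_i(h)$ of $\omega$ at these zeros satisfy $\omega_i'\ne0$, since there $d\omega$ is a nonzero multiple of $dh$. Discarding countably many levels, we may assume that the $\omega_i$ are irrational on $\Gamma$.

\emph{The arcs.} Such a curve $\Gamma$ crosses the resonances of denominator at most $K$ transversally, at finitely many points. We call the corresponding arcs \emph{old}. We add \emph{new} transverse resonant arcs, with distinct denominators larger than $K$, in such a way that:
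\begin{itemize}
\item each old arc is followed by a new one, and $L\Theta\ne0$ on $\Gamma$ strictly between them;
\item some three consecutive new arcs meet a piece of $\Gamma$ on which $L\Theta\neq0$.
\end{itemize}
We are in case I, and $\kappa_j^+\ne0$ on the old arcs by Lemma~\ref{twist}(a).

For each old arc, choose a regular phase $\varphi_j$. By Lemma~\ref{jump}(c), choose a trigonometric polynomial $f_j$ with $\partial_\varphi\cJ f_j(\varphi_j)\ne0$. All the nonvanishing conditions just obtained persist on a thin annulus around $\Gamma$. We select finitely many disjoint closed subannuli of such annuli, with total area as close to $1$ as we wish. We perturb $H$ separately in disjoint neighbourhoods of them.

\emph{The jumps.} On each old arc we add a term with $g_j=\lambda_j(\omega-\rho_j)f_j(\theta)$. It adds to $a_j$ the vector $\lambda_jf_jX_\omega$, which is tangent to $R_j$. So the pendulum equation and $\Delta_j^\tau$ do not change, and $\partial_\varphi\Delta_j^+(\varphi_j)$ changes by
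\[
\lambda_j\,\kappa_j^+L_j\,\partial_\varphi\cJ f_j(\varphi_j).
\]
Hence, at each level, $\partial_\varphi\Delta_j^+(\varphi_j)$ vanishes for exactly one value of $\lambda_j$. The closed sets of levels where it vanishes are thus disjoint for different $\lambda_j$, and all but countably many have measure zero. We choose a small $\lambda_j$ for which this set has measure zero.

On each new arc we add the term \eqref{gadget}, with $\lambda$ small. Lemma~\ref{twist}(b) gives $\mu_j=0$ on the middle arc of the triple. By Lemma~\ref{weak}(a), the phases on the other new arcs can be chosen so that $\partial_\varphi\Delta_j^+\neq0$ and the gain is nonzero. So the resulting function $H^0$ has a control with nonzero gain at almost every level of our annuli.

This property is open in the level. Hence there are finitely many disjoint closed annuli, of total area greater than $1-\nu/2$, on each of which Theorem~\ref{crit} applies with one sign.

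\emph{Good levels.} For $H$ near $H^0$, the functions $\omega_i(h)$ persist, and their derivatives stay bounded away from zero. So the levels at which $\|k\omega_i\|<\gamma_0k^{-2}$ for some $i$ and some $k\ge1$ have measure $O(\gamma_0)$, uniformly in $H$. We fix $\gamma_0$ so that the remaining interior levels fill an area greater than $1-\nu$.

Let $h_*$ be one of these levels. Near each zero of $L$ on it we have $|\omega-\omega_i|\le CL^2$. As in the proof of Theorem~\ref{thm1}, it follows that $\|k\omega\|+|L|\ge2\gamma k^{-2}$ on this level for all $k\ge1$, with $\gamma>0$ independent of $H$ and $h_*$. We use the neighbourhood of $H^0$ which Theorem~\ref{crit} provides for this $\gamma$.

When we move from $h_*$ to a level in $J'=[h_*-3\eps^\varkappa,h_*+3\eps^\varkappa]$, the quantity $\|k\omega\|+|L|$ changes by $O(k\eps^\varkappa)$. Since $\varkappa>3/(2r-4)$, we have $Q^3\eps^\varkappa\to0$. Therefore all the levels in $J'$ are good for small $\eps$. We apply Theorem~\ref{crit} to the two levels $h_*\pm2\eps^\varkappa$, in the order allowed by the sign of the gain. As $\varkappa<1/2$, this gives the required orbit. \qed

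\appendix

\section{The ABC map: proof of Theorem~\ref{thm3}}\label{app}

After rescaling the variables, the map \eqref{abc} has the form \eqref{form}. Its Hamiltonian $h+\sA(y\sin z-x\cos z)$ is multivalued, but Sections~\ref{sec:avg}--\ref{sec:diff} only use $h$ and the vector field. We apply Theorem~\ref{crit} with $H=H^0$, so that all levels are good. We keep the period $2\pi$ in the computations.

Put $\alpha=\beta_2/\sC$ and $b=\beta_1-\alpha\sB\neq0$. Then $\omega=\alpha h+b\cos x$, and
\[
J_*=\{h:\ |h|<\sC-\sB,\ |\alpha h|<|b|\}.
\]
Only the first harmonic in $z$ is present, and $|\omega|<2\pi$. So the map is of finite type, with two arcs $R_1,R_2$ on which $\omega=0$. We are in case II.

\emph{The functions $S_j$.} Up to their order, they are
\[
S_\pm(h)=\int_{\{\pm\omega>0\}}\frac{(\alpha h+b\cos x)\,dx}{\sqrt{\sC^2-(h-\sB\cos x)^2}} .
\]
They are analytic and nonzero on $J_*$, and $S_-(h)=-S_+(-h)$. Let $h$ tend to the upper end of $J_*$, and let $t$ be its distance from this end.

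If $|b|>|\alpha|(\sC-\sB)$, one of the integrals diverges at $x=\pi$. Otherwise, one of the two domains of integration shrinks to a point. On that domain the numerator is $O(t)$ and the denominator is at least $c\sqrt t$, so the integral tends to zero. In both cases the functions $S_\pm$ are nonconstant. We put the zeros of their derivatives in $Z$.

\emph{The jumps.} On the arcs, $\cos x=-\alpha h/b$ and $\sin y=\beta_1h/(b\sC)$. The force $d\omega(a_j)$ is a first harmonic of amplitude $|\sA||\nabla\omega|$, and
\[
L^2-\sA^2|\nabla\omega|^2=b^2\sC^2\sin^2x\cos^2y-\sA^2(\beta_1^2\sin^2x+\beta_2^2\cos^2y).
\]
This is a polynomial in $h$, of degree $4$ if $\alpha\beta_1\ne0$ and of degree $2$ otherwise. We add its zeros to $Z$.

We claim that, at every level outside $Z$, the derivative $\partial_\varphi\Delta_1^h$ does not vanish identically. The function $g=dh(a_1)$ is a nonzero first harmonic. If the polynomial above is positive, then $R_1$ is non-capturing, and the claim follows from Lemma~\ref{weak}(a).

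If it is negative, the pendulum has one saddle $\psi_s$ per period, with a homoclinic loop. There is exactly one non-regular phase $\varphi_s$ per period. If the claim were false, $\Delta_1^h$ would be constant, and so would have equal finite limits on the two sides of $\varphi_s$.

If $g(\psi_s)\ne0$, then $\Delta_1^h$ is unbounded near $\varphi_s$, because the time spent near the saddle tends to infinity. If $g(\psi_s)=0$, then $g=c\sin\chi$, where $\chi=\psi-\psi_s$ and $c\neq0$. In this case the one-sided limits exist, and they differ by the integral of $g$ over the homoclinic loop. The pendulum equation reads
\[
\chi''=L_1(1-\cos\chi)+k_0\sin\chi,\qquad k_0\ne0 .
\]
Integrating it over the loop gives $k_0\int\sin\chi\,ds=-L_1\int(1-\cos\chi)\,ds\ne0$. This proves the claim.

\emph{The controls.} The involution $(x,y,z)\mapsto(-x,y,\pi-z)$ preserves $h$. It exchanges the systems \eqref{limit} at $R_1$ and $R_2$ and reverses time. Hence
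\[
\Delta_2^h(\pi-\varphi)=-\Delta_1^h(\varphi).
\]
By the claim, there are regular phases $\varphi,\varphi'$ at which $\partial_\varphi\Delta_1^h\neq0$ and such that $\Delta_1^h(\varphi)>\Delta_1^h(\varphi')$. Then $(\varphi,\pi-\varphi')$ is a control with positive gain, and $(\varphi',\pi-\varphi)$ is a control with negative gain. Theorem~\ref{crit}, applied to a slightly larger compact interval in $J_*\setminus Z$, completes the proof. \qed

\end{document}
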